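\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\cstar}{c^*}
\newcommand{\Sstar}{S^*}
\newcommand{\cVCG}{c^{\operatorname{VCG}}}
\newcommand{\creset}[2]{c^*_{#1\to #2}}
\newcommand{\one}[1]{\mathbf 1[#1]}

\title{A Short Proof of the Factor Two for VCG Auction Costs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Janson and Sorkin proved that when a basis of a bridgeless matroid is bought
in a Vickrey--Clarke--Groves (VCG) auction with independent $U(0,1)$ item
costs, the conditional mean of the nominal cost, given the VCG cost, is half
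the VCG cost. We derive this in a few lines from the basis exchange axiom.
Once the losers' costs are known, the winners' costs are uniform on a box
whose side lengths are the payments. The same argument gives their
conditional distribution theorem and their variance identities. We also
obtain their factor-two inequality for general auctions from a single
scaling identity.
\end{abstract}

\maketitle

\section{Introduction and outline}\label{Sintro}

Suppose that a buyer needs any $k$ out of $n>k$ items, whose costs are
independent and uniform on $(0,1)$. The Vickrey--Clarke--Groves (VCG) auction
\cite{Vic,Cla,Gro} takes the $k$ cheapest, and pays for each of them the
lowest losing cost, say $p$. Now reveal which items lost and what they cost.
All that we learn about the winners' costs is that each is below $p$, so they
form a uniform point of the cube $[0,p]^k$. Their sum, the nominal cost
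$\cstar$, has conditional mean $kp/2$, while the buyer pays $\cVCG=kp$. We
show that this reasoning works in every bridgeless matroid, with a
rectangular box in place of the cube.

The factor two was found by Chebolu, Frieze, Melsted and Sorkin \cite{CFMS},
exactly for spanning trees and asymptotically for paths and perfect
matchings. Janson and Sorkin \cite{JS} showed that $\E\cVCG\ge2\E\cstar$ in
any auction with independent uniform costs, with equality for bridgeless
matroids when the costs are $U(0,1)$. For this they used a short unpublished
argument, credited there to the source labelled [AHW], which conditions on
all costs but one. Their central result is the stronger identity
\begin{equation}\label{main}
 \E\bigl(\cstar\mid\cVCG\bigr)=\tfrac12\cVCG
\end{equation}
for bridgeless matroids.

The only earlier proof of \eqref{main} known to us is the one in
\cite[Section~6]{JS}. It rests on a lemma about extended thresholds attached
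to independent sets. That lemma is proved by comparing two runs of the greedy
algorithm through submodularity of the rank, by a circuit elimination
argument, and by a perturbation that removes ties. We keep the idea from
\cite{JS} of conditioning on the losers' costs, but need none of these tools.
Their place is taken by Lemma~\ref{Lbox}, which comes from applying the basis
exchange axiom twice.

The facts in that lemma are well known, although we prove them in full. That
a basis is optimal if no single exchange improves it is classical; see
\cite[Chapters 39--40]{Sch}. Cheapest replacements, and related descriptions
of the payments, are familiar from sensitivity analysis \cite{Tar,JuS} and
from work on matroid auctions \cite{Tal,BVSV,PR}. Similarly, the scaling
identity that we use for general auctions is a case of the formula that
reduces the integral of a homogeneous function over a polytope to integrals
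over the facets; see Lasserre \cite{Las}. The theorems below are all due to
\cite{JS}, and our contribution is the short route to them.

\subsubsection*{Outline}
Section~\ref{Svcg} fixes the notation and Section~\ref{Smain} contains the
statements. Section~\ref{Sscale} treats general auctions.
Section~\ref{Sbox}, which does not depend on it, is the whole proof of
\eqref{main}. Sections \ref{Scond} and~\ref{Svar} recover the results of
\cite{JS} on conditional distributions and on variances, and
Section~\ref{Sex} gives two examples.

\section{VCG payments and matroids}\label{Svcg}

Let $A$ be a set of $n\ge1$ \emph{items} with costs $c(a)\ge0$, and let a
nonempty family of subsets of $A$, the \emph{structures}, be given. Write
$c(S)=\sum_{a\in S}c(a)$, and let $\cstar$ be the least cost of a structure.
We write $\creset ax$ for the value of $\cstar$ after $c(a)$ is reset to $x$.
Thus $\creset a\infty$ is the least cost of a structure avoiding $a$, or
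$\infty$ if there is none.

The mechanism buys a minimum structure $\Sstar$, and for each $a\in\Sstar$ it
pays
\begin{equation}\label{pay}
 \cVCG(a):=c(a)+\creset a\infty-\cstar .
\end{equation}
Since $\creset a\infty=\cstar$ for $a\notin\Sstar$, the total payment is
\begin{equation}\label{total}
 \cVCG:=\sum_{a\in\Sstar}\cVCG(a)
 =\sum_{a\in A}\creset a\infty-(n-1)\cstar .
\end{equation}
Resetting $c(a)$ shifts the costs of all structures containing $a$ equally.
So if $a\in\Sstar$ and $c(a)$ is reset to $x\ge0$, the new cost
$\cstar-c(a)+x$ of $\Sstar$ need only be compared with $\creset a\infty$, and
\begin{equation}\label{stay}
 \Sstar\text{ remains minimum}\iff x\le\cVCG(a).
\end{equation}
For independent continuous random costs, distinct sets almost surely (a.s.)
have distinct costs, so $\Sstar$ is a.s.\ unique.

The structures are the \emph{bases} of a \emph{matroid} if they satisfy the
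\emph{exchange axiom}: for any bases $B,B'$ and any $a\in B\setminus B'$,
there is $b\in B'\setminus B$ such that $B-a+b$ is a basis. We call any
$b\notin B$ for which $B-a+b$ is a basis a \emph{replacement} for $a$ in $B$.
The matroid is \emph{bridgeless} if no item lies in all bases. In that case
every $a\in B$ has a replacement, by exchange with a basis avoiding $a$.

\section{Main results}\label{Smain}

The first theorem compares the two expectations.

\begin{theorem}[{\cite[Theorems 3.1 and 3.3]{JS}}]\label{Tmean}
For any family of structures, independent costs $c(a)\sim U(0,d_a)$ give
\[
 \E\cVCG\ge2\E\cstar .
\]
Equality holds if the structures are the bases of a bridgeless matroid and
all $d_a=1$.
\end{theorem}

The second, which is our main concern, refines the case of equality.

\begin{theorem}[{\cite[Theorem 3.5 and Corollary 6.3]{JS}}]\label{Tmain}
Let the items of a bridgeless matroid have independent $U(0,1)$ costs. Then
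$\Sstar$ and the costs outside $\Sstar$ determine all the payments. Given
these data, the costs $c(a)$, $a\in\Sstar$, are independent, and
$c(a)\sim U(0,\cVCG(a))$. In particular,
\[
 \E\bigl(\cstar\mid\cVCG\bigr)=\tfrac12\cVCG .
\]
\end{theorem}

Its proof uses one deterministic lemma. For a basis $B$ of a bridgeless
matroid and $a\in B$, put
\begin{equation}\label{pB}
 p_B(a):=\min\{c(b): b\text{ is a replacement for $a$ in $B$}\}.
\end{equation}
By definition, these numbers involve only costs \emph{outside} $B$.

\begin{lemma}\label{Lbox}
In a bridgeless matroid with arbitrary costs, a basis $B$ is minimum if and
only if $c(a)\le p_B(a)$ for all $a\in B$. If $\Sstar=B$, then
$\cVCG(a)=p_B(a)$ for all $a\in B$.
\end{lemma}

The lemma also yields the next two theorems, neither of which is needed for
Theorem~\ref{Tmain}. The first allows other distributions, and conditions on
only some of the items being winners.

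\begin{theorem}[{\cite[Theorem 3.9]{JS}}]\label{Tpart}
Let the items of a bridgeless matroid have independent continuous costs, and
let $F$ be a subset of a basis. For $a\in F$, let $v(a)$ be the value of
$\creset a\infty-\cstar$ in the instance where all costs in $F$ are set
to~$0$. Condition on the costs outside $F$, which fix the numbers $v(a)$, and
on $F\subseteq\Sstar$. Then $\cVCG(a)=v(a)$ for $a\in F$, and the costs
$c(a)$, $a\in F$, are independent, each with its original law conditioned on
$c(a)\le v(a)$.
\end{theorem}

For the second, let $A(t):=\{a:c(a)\le t\}$. The \emph{rank} $r(X)$ of
$X\subseteq A$ is the maximum of $|B\cap X|$ over all bases $B$; every basis
has size $r(A)$. Let $\beta(X)$ count the \emph{bridges} of $X$, that is, the
$a\in X$ with $r(X-a)<r(X)$.

\begin{theorem}[{\cite[Theorem 3.7]{JS}}]\label{Tvar}
Under the hypotheses of Theorem~\ref{Tmain},
\begin{align}
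 \Cov(\cstar,\cVCG)&=\tfrac12\Var(\cVCG),\label{va}\\
 \Var(\cVCG)&=4\Var(\cstar)-\Var(\cVCG-2\cstar),\label{vb}\\
 \Var(\cstar)&=\int_0^1\!\!\int_0^1
   \Cov\bigl(r(A(s)),r(A(t))\bigr)\,ds\,dt,\label{vc}\\
 \Var(\cVCG-2\cstar)&=\int_0^1 2t\,\bigl(r(A)-\E r(A(t))\bigr)\,dt
   \label{vd}\\
 &=\int_0^1 t\,\E\beta(A(t))\,dt.\label{ve}
\end{align}
\end{theorem}

\section{A scaling proof of Theorem \ref{Tmean}}\label{Sscale}

For the inequality we use only that $\cstar$ is nondecreasing and homogeneous
of degree one in the costs. We never ask which items are bought.

\begin{proof}[Proof of Theorem~\ref{Tmean}]
Let $H_a$ be the event that $s:=c(a)/d_a$ is the largest of the $n$ ratios
$c(b)/d_b$. Given $s$, this event has probability $s^{n-1}$. Given $s$ and
$H_a$, the other costs are independent and $U(0,sd_b)$, so by scaling
$\cstar$ has conditional mean $s\,\E\creset a{d_a}$. Hence
\[
 \E\cstar=\sum_{a\in A}\int_0^1 s^{n-1}\cdot s\,\E\creset a{d_a}\,ds
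 =\frac1{n+1}\sum_{a\in A}\E\creset a{d_a}.
\]
Together with \eqref{total}, this gives
\begin{equation}\label{gap}
 \E\cVCG-2\E\cstar
 =\sum_{a\in A}\E\bigl(\creset a\infty-\creset a{d_a}\bigr)\ge0 .
\end{equation}
In a bridgeless matroid with costs at most $1$, an item of cost $1$ can be
replaced in any basis at no extra cost. So $\creset a1=\creset a\infty$, and
every term vanishes.
\end{proof}

\section{An exchange proof of Theorem \ref{Tmain}}\label{Sbox}

\begin{proof}[Proof of Lemma~\ref{Lbox}]
If some $c(a)>p_B(a)$, then replacing $a$ makes $B$ cheaper. Conversely,
suppose that $c(a)\le p_B(a)$ for all $a\in B$, and choose a minimum basis
$B'$ sharing as many items as possible with $B$. If $B'\ne B$, let $a$ be a
most expensive item of $B\setminus B'$. The exchange axiom gives
$b\in B'\setminus B$ such that $B-a+b$ is a basis, and then
$a'\in B\setminus B'$ such that $B'-b+a'$ is a basis. Now
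\[
 c(a')\le c(a)\le p_B(a)\le c(b),
\]
so $B'-b+a'$ is a minimum basis sharing more items with $B$. This
contradiction shows that $B'=B$.

Next let $\Sstar=B$ and $a\in B$, and reset $c(a)$ to $x\ge0$. None of the
numbers \eqref{pB} changes, so by the first part $B$ remains minimum exactly
when $x\le p_B(a)$. Comparison with \eqref{stay} gives $\cVCG(a)=p_B(a)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tmain}]
Fix a basis $B$ and condition on the costs outside it. This fixes the numbers
$p_B(a)\le1$, and leaves $(c(a))_{a\in B}$ uniform on $[0,1]^B$. By
Lemma~\ref{Lbox}, the event $\Sstar=B$ is, up to a null set, the event that
this vector lies in the box
\[
 \prod_{a\in B}[0,p_B(a)]\subseteq[0,1]^B,
\]
and on this event $\cVCG(a)=p_B(a)$. Given also $\Sstar=B$, the vector is
therefore uniform on the box, as claimed. In particular $\cstar$ has
conditional mean $\frac12\sum_{a\in B}p_B(a)=\frac12\cVCG$. Since our
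conditioning determines $\cVCG$, the tower property gives \eqref{main}.
\end{proof}

\section{Conditional distributions for general costs}\label{Scond}

To pass from a whole basis to a subset $F$, we complete $F$ as cheaply as
possible.

\begin{proof}[Proof of Theorem~\ref{Tpart}]
Fix the costs outside $F$. Let $B\supseteq F$ be a basis minimizing
$c(B\setminus F)$, with ties broken by a fixed rule. Neither $B$ nor $p_B$
depends on the costs in $F$. Whatever those costs are, $B$ is a cheapest
basis containing $F$, so a.s.\ $F\subseteq\Sstar$ if and only if $\Sstar=B$.

For $a\in B\setminus F$ we have $c(a)\le p_B(a)$ by the choice of $B$, since
replacing $a$ gives another basis containing $F$. By Lemma~\ref{Lbox}, then,
$B$ is minimum if and only if
\begin{equation}\label{Fbox}
 c(a)\le p_B(a)\qquad\text{for all }a\in F,
\end{equation}
and when $B$ is bought the payments are $p_B(a)$. Applying this with all
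costs in $F$ equal to $0$, and using \eqref{pay}, shows that $p_B(a)=v(a)$
for $a\in F$. Finally, \eqref{Fbox} restricts each cost separately, so
conditioning on it preserves independence and gives the stated laws.
\end{proof}

\section{Variance identities}\label{Svar}

As in \cite{JS}, we express the costs as integrals involving the sets $A(t)$.
Here the integrands can be read off from Lemma~\ref{Lbox}.

\begin{proof}[Proof of Theorem~\ref{Tvar}]
Write $p(a)=\cVCG(a)$ for $a\in\Sstar$, and put
\[
 D:=\cVCG-2\cstar=\sum_{a\in\Sstar}\bigl(p(a)-2c(a)\bigr).
\]
Under the conditioning of Theorem~\ref{Tmain}, $\cVCG$ is constant and the
summands are independent, with mean $0$ and variance $p(a)^2/3$. Hence
$\Cov(D,\cVCG)=0$, which gives \eqref{va} and \eqref{vb}, and
\begin{equation}\label{varD}
 \Var(D)=\E\sum_{a\in\Sstar}p(a)^2/3 .
\end{equation}

Fix $t\in[0,1]$ and consider the costs $\hat c(a):=\one{c(a)>t}$. A
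nondecreasing function preserves weak inequalities and commutes with finite
minima. So, by Lemma~\ref{Lbox}, $\Sstar$ is also minimum for $\hat c$, with
payments $\one{p(a)>t}$. Since $\hat c(B)=r(A)-|B\cap A(t)|$ for each basis
$B$, we get
\begin{equation}\label{rank}
 r(A)-r(A(t))=\sum_{a\in\Sstar}\one{t<c(a)}.
\end{equation}
An item $a\in A(t)$ is a bridge of $A(t)$ exactly when it lies in every basis
maximizing $|B\cap A(t)|$, that is, in every minimum basis for $\hat c$. By
\eqref{pay}, this means that $a\in\Sstar$ and that its payment under $\hat c$
exceeds $\hat c(a)=0$. Thus
\begin{equation}\label{bridge}
 \beta(A(t))=\sum_{a\in\Sstar}\one{c(a)\le t<p(a)}.
\end{equation}

The integral of \eqref{rank} over $[0,1]$ is $\cstar$, and \eqref{vc} follows
by bilinearity. Integrating \eqref{rank} against $2t\,dt$ and \eqref{bridge}
against $t\,dt$ gives, respectively,
\[
 \sum_{a\in\Sstar}c(a)^2
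 \qquad\text{and}\qquad
 \sum_{a\in\Sstar}\tfrac12\bigl(p(a)^2-c(a)^2\bigr).
\]
Both have conditional mean $\sum_{a\in\Sstar}p(a)^2/3$, so \eqref{varD}
yields \eqref{vd} and \eqref{ve}.
\end{proof}

\section{Examples}\label{Sex}

\begin{example}[Spanning trees]
Let the structures be the spanning trees of a 2-edge-connected graph.
Removing an edge $a$ from a spanning tree $B$ leaves two components, and the
replacements for $a$ are the other edges joining them. With independent
$U(0,1)$ costs, reveal the minimum spanning tree and the costs of all edges
outside it. Theorem~\ref{Tmain} says that the costs of the tree edges are
then independent, each uniform between $0$ and the cost of the cheapest other
edge across its cut.
\end{example}

\begin{example}[Paths]
Following \cite[Example 9.5]{JS}, take the two paths $\{a_1\}$ and
$\{a_2,a_3\}$ between two vertices of a triangle, with independent $U(0,1)$
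costs $X_1,X_2,X_3$. Given $X_1$, the second path wins on the region
$X_2+X_3\le X_1$. This region is not a box, and the payments $X_1-X_3$ and
$X_1-X_2$ vary over it, so the argument of Section~\ref{Sbox} breaks down
without the exchange axiom. Formula \eqref{gap} still applies. Only $a_1$
contributes to it, and
\[
 \E\cVCG-2\E\cstar=\E\max(X_2+X_3-1,\,0)=\tfrac16 .
\]
This agrees with the values $\E\cVCG=13/12$ and $\E\cstar=11/24$ found in
\cite{JS}.
\end{example}

\end{document}
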